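\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

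\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On Generalized Minors and Acyclic Cluster Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An acyclic cluster algebra is the ring of functions on a Coxeter double Bruhat cell in a Kac-Moody group.
We prove that in every symmetrizable type, each cluster monomial is the restriction of any principal generalized minor whose extremal weight is its $\bfg$-vector.
This settles a conjecture of Rupel, Stella and Williams, which was known in finite and affine types and, more generally, on the doubled Cambrian fan.
We also show that any choice of one principal minor for each weight gives a basis of the cluster algebra, and that extremal vectors of the quantum group compute all quantum cluster monomials.
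\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An acyclic skew-symmetrizable matrix determines both a cluster algebra and a Kac-Moody group $G$ with a Coxeter element $c$.
The two meet in the double Bruhat cell
\[
  G^{c,c^{-1}}=B_+cB_+\cap B_-c^{-1}B_-,
\]
whose coordinate ring is the cluster algebra with suitable frozen variables \cite{BFZ05,Wil13,RSW16}.
The cell therefore carries two families of functions labelled by weights.
The first consists of the cluster monomials, which are produced by mutation and labelled by their $\bfg$-vectors.
The second consists of the principal generalized minors, which are the diagonal matrix coefficients of extremal vectors in representations of $G$.

Yang and Zelevinsky \cite{YZ08} found that in finite type every cluster variable belongs to the second family.
Rupel, Stella and Williams \cite[Theorem 1.1]{RSW16} proved the same for preprojective and postinjective cluster variables in all types, and for regular ones in type $A_n^{(1)}$.
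They conjectured that a regular cluster variable is always a minor, with weight its $\bfg$-vector, of a representation that is neither highest- nor lowest-weight \cite[Conjecture 1.2]{RSW16}.
The strongest result we know of is their later theorem \cite[Theorem 1.2]{RSW19}, which treats the cluster monomials whose $\bfg$-vectors lie in the doubled Cambrian fan of Reading and Speyer \cite{RS18}.
This accounts for all cluster monomials in finite and affine types.
In indefinite types it leaves out the clusters whose cones contain no chamber of the Tits cone or of its negative, and such clusters occur already in rank three (Example~\ref{ex:wild}).

Our main result removes the hypothesis on the $\bfg$-vector.

\begin{theorem}\label{thm:main}
Let $G$ be a symmetrizable Kac-Moody group, $c$ a Coxeter element, and $x_\lambda\in\kk[G^{c,c^{-1}}]$ any cluster monomial, with $\bfg$-vector $\lambda$.
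Let $v$ be an extremal vector of weight $\lambda$ in any weight representation $V$.
\begin{enumerate}
\item For generic $g\in G^{c,c^{-1}}$, the component of $gv$ in the weight space of $v$ is $x_\lambda(g)v$.
Thus $x_\lambda$ is the restriction of every principal generalized minor of weight $\lambda$.
\item If $x_\lambda$ is a regular cluster variable, then $V$ is neither highest- nor lowest-weight.
\end{enumerate}
\end{theorem}

Extremal vectors of every weight exist by work of Kashiwara \cite{Kas94}, so the conjecture follows.
As in \cite{RSW19}, we do not ask that the weight space of $v$ be a line.
Part (1) shows that the ratio defining a minor in \cite{RSW16} makes sense on the cell without this assumption.
Representations with finite-dimensional weight spaces are covered whenever they exist, but we do not address their existence.

The theorem has a concrete meaning for an acyclic quiver.
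If $M$ is a rigid representation with $\bfg$-vector $\lambda$, in the conventions of \cite{RSW16}, then comparison with the Caldero-Chapoton formula \cite{CC06,CK06} gives
\[
  f_1^{(a_1)}\cdots f_n^{(a_n)}\,e_n^{(a_n)}\cdots e_1^{(a_1)}\,v=\chi(\Gr_aM)\,v
\]
for every dimension vector $a$.
Here $c=s_1\cdots s_n$, and the operators are divided powers of the Chevalley generators.

The argument of \cite{RSW19} is an induction which mutates or freezes sinks and sources.
Ours follows an arbitrary sequence of mutations.
Its main step is a vanishing theorem (Theorem~\ref{thm:support}).
Suppose that $v$ is killed by the root spaces of the $\bfc$-vectors of a seed.
Then $f_1^{(a_1)}\cdots f_n^{(a_n)}v$ vanishes unless $a$ lies in the cone of these $\bfc$-vectors, and $e_n^{(a_n)}\cdots e_1^{(a_1)}v$ vanishes unless $a$ lies in the opposite cone.
The expansions of a minor in two charts of the cell thus have opposite supports.
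This property determines the minor and forces the exchange relations.

The combinatorial input is the description of $\bfc$-vectors due to Speyer and Thomas \cite{ST13}.
Two further ideas are adapted from wall-crossing theory, although we use none of its results.
The factorization behind the vanishing theorem imitates the Hall algebra identity of a torsion pair, as applied to cluster algebras in \cite{Nag13,Bri17}.
The characterization by opposite supports is a version of the factorization argument which constructs scattering diagrams \cite{KS14,GHKK18}.

Finally, we extend Theorem~\ref{thm:main} in two directions.

\begin{theorem}\label{thm:extensions}
Let $G$ and $c$ be as above.
\begin{enumerate}
\item For each weight $\lambda$ choose any principal generalized minor of weight $\lambda$.
The restrictions of these minors form a basis of $\kk[G^{c,c^{-1}}]$ over the Laurent polynomials in the frozen variables, and this basis contains all cluster monomials.
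\item The coefficients of every quantum cluster monomial with principal coefficients are the eigenvalues of the operators $f_1^{(a_1)}\cdots f_n^{(a_n)}e_n^{(a_n)}\cdots e_1^{(a_1)}$ of the quantum group on any extremal vector whose weight is its $\bfg$-vector.
\end{enumerate}
\end{theorem}

Bases consisting of minors were found in type $A_1^{(1)}$ in \cite{RSW19}, where it is also shown that outside the $\bfg$-vector fan a minor can depend on the representation.
A program relating pointed bases to minors in affine types is announced in \cite{RRS25}.

\section{Background on extremal vectors and clusters}

This section fixes conventions and states the results we rely on.
The field $\kk$ is algebraically closed of characteristic zero, and $[b]_+=\max(b,0)$.

\subsection{Kac-Moody groups and principal minors}

Let $A=(a_{ij})$ be an $n\times n$ symmetrizable Cartan matrix, with positive integers $d_i$ such that $d_ia_{ij}=d_ja_{ji}$.
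We take $A$ indecomposable, which matters only in Sections~\ref{sec:regular} and~\ref{sec:bases}, and number its rows so that $c=s_1\cdots s_n$.
Let $\widehat G$ be the minimal Kac-Moody group, $G$ its derived subgroup, and $\widehat H\supset H$ their Cartan subgroups.
The Lie algebra $\fg=\fn_-\oplus\fh\oplus\fn_+$ of $G$ is generated by $e_i,f_i$ and graded by the root lattice $\cQ$.
We refer to \cite{Kac90} for standard facts about roots and integrable modules.

Put $\cQ^+=\sum\NN\alpha_i$, and write $a\le b$ if $b-a\in\cQ^+$.
The invariant form is $(\alpha_i,\alpha_j)=d_ia_{ij}$, and we identify the coroot of a real root $\beta$ with $\beta^\vee=2\beta/(\beta,\beta)$.
The weight lattice $P=\bigoplus\ZZ\omega_i$ of $H$ is paired with $\cQ$ by $\pair{\omega_i}{\alpha_j}=d_j\delta_{ij}$.
We write $\lambda_i=\pair{\lambda}{\alpha_i^\vee}$.

Let $\tau$ be the anti-involution of $U(\fg)$ which exchanges $e_i$ with $f_i$ and fixes $\fh$.
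Let $\sigma$ be the Chevalley involution, the automorphism which agrees with $-\tau$ on $\fg$.
For $a=\sum a_i\alpha_i\in\cQ^+$ set
\[
  E_a=e_n^{(a_n)}\cdots e_1^{(a_1)},\qquad F_a=\tau(E_a)=f_1^{(a_1)}\cdots f_n^{(a_n)},
\]
where $e^{(s)}=e^s/s!$.

A \newword{weight representation} is an integrable module with a compatible decomposition into $\widehat H$-weight spaces, of any dimension.
If $v$ lies in one of these, we write $\pr_v$ for the projection onto it.
By the weight of $v$ we mean the restriction $\lambda\in P$ of its $\widehat H$-weight.
A nonzero such $v$ is \newword{extremal} if, for each $i$ and each lift $\ol w$ of a Weyl group element, $\ol wv$ is killed by $e_i$ or by $f_i$.
Every real root is conjugate to a simple one, so in this case
\begin{equation}\label{eq:extremal}
  \fg_\beta v=0\quad\text{for every real root $\beta$ with $\pair{\lambda}{\beta}\ge0$.}
\end{equation}
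Kashiwara's modules, recalled in Section~\ref{sec:quantum}, specialize to give extremal vectors of every weight.

\begin{definition}
A \newword{principal generalized minor} of weight $\lambda$ is a function $g\mapsto\pi(gv)$, where $v$ is an extremal vector of weight $\lambda$ and $\pi$ is a linear functional which factors through $\pr_v$ and has $\pi(v)=1$.
\end{definition}

\subsection{Cluster algebras, $\bfc$-vectors, and $\bfg$-vectors}

Let $B=(b_{ij})$ have zero diagonal, with $b_{ij}=-a_{ij}$ for $i<j$ and $b_{ij}=a_{ij}$ for $i>j$.
We view it as the map $\cQ\to P$ given by $B\alpha_j=\sum_ib_{ij}\omega_i$.
Let $\cA$ be the cluster algebra of $B$ with principal coefficients \cite{FZ07}, with initial cluster variables $x_i$ and invertible frozen variables $y_i$.
For $\lambda\in P$ and $a\in\cQ$ write $x^\lambda=\prod x_i^{\lambda_i}$, $y^a=\prod y_i^{a_i}$, and $\hat y^a=y^ax^{Ba}$, and put $\hat y_i=\hat y^{\alpha_i}$.
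The algebra $\cA$ is graded by $\deg x^\lambda y^a=\lambda-Ba$.

Seeds are indexed by the vertices $t$ of the $n$-regular tree $\TT$, with root $t_0$.
The seed at $t$ has exchange matrix $(b^t_{ij})$, cluster variables $x_{j;t}\in\kk[x_i^{\pm1},y_i]$, $\bfg$-vectors $\omega_{j;t}=\deg x_{j;t}\in P$, and $\bfc$-vectors $\beta_{j;t}\in\cQ$.
The $\bfc$-vectors at $t$ form a basis of $\cQ$, and we set
\[
  \cQ_t^+=\sum_j\NN\beta_{j;t},\qquad P_t^+=\sum_j\NN\omega_{j;t}.
\]
For $\lambda\in P_t^+$, let $x_\lambda$ be the monomial of degree $\lambda$ in the $x_{j;t}$.
We use one direction of the following characterization.

\begin{theorem}[{\cite[Theorem 1.4]{ST13}}]\label{thm:ST}
A set of $n$ vectors is the set of $\bfc$-vectors of a seed if and only if they are real roots, any two distinct ones of the same sign have nonpositive inner product, and they can be ordered with the positive ones first so that the product of their reflections is $c$.
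\end{theorem}

Each edge of $\TT$, say with label $k$, can thus be oriented as $t\to t'$ so that $\beta=\beta_{k;t}$ is positive.
With this orientation we call it a \newword{green edge}.
The standard recursions \cite{FZ07,NZ12} then read
\begin{gather}
  \beta_{k;t'}=-\beta,\qquad \beta_{j;t'}=\beta_{j;t}+[b^t_{kj}]_+\beta\quad(j\ne k),\label{eq:cmut}\\
  \omega_{k;t}+\omega_{k;t'}=\sum_i[-b^t_{ik}]_+\omega_{i;t},\qquad \omega_{j;t'}=\omega_{j;t}\quad(j\neq k),\label{eq:gmut}\\
  x_{k;t}x_{k;t'}=\prod_ix_{i;t}^{[-b^t_{ik}]_+}+y^\beta\prod_ix_{i;t}^{[b^t_{ik}]_+}.\label{eq:exchange}
\end{gather}
By the same references, at every vertex we have
\begin{equation}\label{eq:duality}
  \pair{\omega_{i;t}}{\beta_{j;t}}=d_j\delta_{ij},\qquad B\beta_{j;t}=\sum_ib^t_{ij}\omega_{i;t}.
\end{equation}

\subsection{The Coxeter double Bruhat cell}

By \cite[Section 2.4]{RSW16}, the ring $\kk[G^{c,c^{-1}}]$ is the cluster algebra of $B$ with doubled principal coefficients.
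It is obtained from $\cA$ by extending scalars to $\kk[z_i^{\pm1},z_{\ol\imath}^{\pm1}]$ along $y_i\mapsto z_iz_{\ol\imath}$.
We call \newword{generic} the elements
\[
  g=\exp(\bar r_1f_1)\cdots\exp(\bar r_nf_n)\,h\,\exp(r_ne_n)\cdots\exp(r_1e_1),\qquad h\in H,\quad r_i,\bar r_i\in\kk^\times,
\]
which form a dense open subset of the cell.
On them $x_i=h^{\omega_i}$ and $\hat y_i=r_i\bar r_ih^{\alpha_i}$, by \cite[Lemma 3.5]{RSW16}.
Expanding the exponentials, we find for $v$ of weight $\lambda$ in a weight representation that
\begin{equation}\label{eq:expansion}
  \pr_v(gv)=\sum_{a\in\cQ^+}(x^\lambda\hat y^a)(g)\,F_aE_av.
\end{equation}
By the restriction of a minor we mean the function it defines on generic elements.
For algebraic representations, as in \cite{RSW16}, minors are regular and our identities extend to the whole cell.

\section{Factorizations along $\bfc$-vectors}

The goal of this section is the vanishing statement of Theorem~\ref{thm:support}.
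In Section~\ref{sec:orders} we determine how the natural orders on $\bfc$-vectors change under mutation.
In Section~\ref{sec:products} we use these orders to attach a product of root subgroup elements to each seed, and from it we obtain a factorization of $\exp(e_n)\cdots\exp(e_1)$.

\subsection{Admissible orders}\label{sec:orders}

The \newword{Euler form} $\cE$ is the bilinear form on $\cQ$ for which $\cE(\alpha_i,\alpha_j)$ is $d_ia_{ij}$, $d_i$, or $0$ according as $i>j$, $i=j$, or $i<j$.
Thus $(\gamma,\gamma')=\cE(\gamma,\gamma')+\cE(\gamma',\gamma)$.
For $\lambda\in P$ put $\partial\lambda=\hat\lambda-c\hat\lambda\in\cQ$, where $\hat\lambda$ is any character of $\widehat H$ lifting $\lambda$.
This does not depend on the lift.
The next lemma is well known.

\begin{lemma}\label{lem:euler}
The map $\partial$ is injective.
If $\gamma_1,\dots,\gamma_n$ are linearly independent real roots with $s_{\gamma_1}\cdots s_{\gamma_n}=c$, then $\cE(\gamma_i,\gamma_j)=0$ for $i<j$.
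\end{lemma}
\begin{proof}
Let $\cE'$ be the bilinear form for which $\cE'(\gamma_i,\gamma_j)$ is $(\gamma_i,\gamma_j)$, $(\gamma_i,\gamma_i)/2$, or $0$ according as $i>j$, $i=j$, or $i<j$.
Applying the reflections to $\hat\lambda$ one at a time gives
\[
  \partial\lambda=\sum_ik_i\gamma_i,\qquad k_i=\pair{\lambda}{\gamma_i^\vee}-\sum_{j>i}k_j(\gamma_j,\gamma_i^\vee).
\]
This says that $\cE'(\partial\lambda,\cdot)=\pair{\lambda}{\cdot}$.
The case $\gamma_i=\alpha_i$ gives the same identity for $\cE$.
Hence $\partial$ is injective, its image spans $\cQ\otimes\RR$, and $\cE=\cE'$.
\end{proof}

Call a total order $\prec$ on $[1,n]$ \newword{admissible} for $t$ if $\cE(\beta_{i;t},\beta_{j;t})=0$ whenever $i\prec j$.
By Lemma~\ref{lem:euler}, the order in Theorem~\ref{thm:ST} is admissible.

\begin{lemma}\label{lem:roots}
Fix $t$ and write $\beta_j=\beta_{j;t}$.
\begin{enumerate}
\item In an admissible order, $d_kb^t_{kj}$ equals $(\beta_k,\beta_j)$ if $j\prec k$ and $-(\beta_k,\beta_j)$ if $k\prec j$.
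\item We have $(\beta_j,\beta_j)=2d_j$.
\item If $i\ne j$, $\varepsilon=\pm1$, and $\varepsilon(\beta_i,\beta_j)\ge0$, then $[\fg_{\beta_i},\fg_{\varepsilon\beta_j}]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
One checks on simple roots that $\pair{B\gamma'}{\gamma}=\cE(\gamma,\gamma')-\cE(\gamma',\gamma)$.
By \eqref{eq:duality} we have $\pair{B\beta_j}{\beta_k}=d_kb^t_{kj}$, and (1) follows.

Part (2) holds at $t_0$.
Consider a green edge $t\to t'$ with label $k$ such that (2) holds at one of its ends, so that $(\beta_k,\beta_k)=2d_k$.
In the order of Theorem~\ref{thm:ST}, each $j\prec k$ has $\beta_j$ positive, hence $b^t_{kj}\le0$ by (1).
For $k\prec j$ we have $b^t_{kj}=-(\beta_k^\vee,\beta_j)$.
So \eqref{eq:cmut} either fixes a $\bfc$-vector or reflects it in $\beta_k$, and (2) holds at both ends.

For (3), the vector $\gamma=\beta_i+\varepsilon\beta_j$ has $(\gamma,\gamma)\ge2d_i+2d_j$.
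If it were a root it would be real, and $\pair{\omega_{i;t}}{\gamma^\vee}=2d_i/(\gamma,\gamma)$ would be an integer strictly between $0$ and $1$.
\end{proof}

The following is a numerical form of the noncrossing mutation of exceptional sequences in \cite{ST13}.

\begin{lemma}\label{lem:order}
Let $t\to t'$ be a green edge with label $k$, and write $\beta_j=\beta_{j;t}$ and $\beta=\beta_k$.
There is a partition of $[1,n]\smallsetminus\{k\}$ into ordered sets $I,J,K$ such that:
\begin{enumerate}
\item $(I,k,J,K)$ is admissible for $t$ and $(I,J,k,K)$ is admissible for $t'$;
\item $(\beta,\beta_j)\le0$ for $j\in I\cup J$ and $(\beta,\beta_j)\ge0$ for $j\in K$;
\item $b^t_{kj}\le0$ for $j\in I\cup K$ and $b^t_{kj}=-(\beta^\vee,\beta_j)$ for $j\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\beta'_j=\beta_{j;t'}$.
For $i\ne j$ draw an arrow $i\to j$ if $\cE(\beta_j,\beta_i)\ne0$.
The admissible orders for $t$ are those in which all arrows increase.
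In particular this graph has no oriented cycle, and neither does the corresponding graph at $t'$.

Start from the order of Theorem~\ref{thm:ST}, and let $I$ be the set of predecessors of $k$.
Let $K$ consist of the successors $i$ of $k$ with $(\beta,\beta_i)>0$, together with all indices reachable from them along arrows.
Let $J$ consist of the remaining successors, and give each set the induced order.
No arrow goes from $K$ to $J$, so $(I,k,J,K)$ is admissible for $t$.

Part (2) is clear on $I\cup J$.
If it fails on $K$, choose a shortest path $i=i_0\to\dots\to i_m=j$ of successors of $k$ with $(\beta,\beta_i)>0>(\beta,\beta_j)$.
The roots at its interior vertices are orthogonal to $\beta$.
Hence $\beta'_{i_r}=\beta_{i_r}$ for $r<m$, while $\beta'_j=\beta_j+b\beta$ with $b>0$.
Since $\cE(\beta,\beta_{i_r})=0$ for all $r$, the path is still present in the graph at $t'$.
That graph also has arrows $j\to k\to i$, because
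\[
  \cE(\beta'_k,\beta'_j)=-b\,\cE(\beta,\beta)\ne0,\qquad \cE(\beta'_i,\beta'_k)=-(\beta_i,\beta)\ne0.
\]
We obtain an oriented cycle, which is impossible.
This proves (2), and (3) follows from Lemma~\ref{lem:roots}.

It remains to check the order $(I,J,k,K)$ at $t'$.
We have $\beta'_j=s_\beta\beta_j$ for $j\in J$ and $\beta'_j=\beta_j$ for $j\in I\cup K$.
First, $\cE(\beta'_j,\beta)=0$ for $j\in I\cup J$.
For $j\in J$ this follows from $\cE(\beta_j,\beta)=(\beta_j,\beta)$ and $\cE(\beta^\vee,\beta)=1$.
Second, if $j$ precedes $\ell\neq k$ in the new order, then $\cE(\beta'_j,\beta_\ell)=0$, since $\beta'_j$ is a combination of $\bfc$-vectors which precede $\beta_\ell$ in $(I,k,J,K)$.
These two facts give $\cE(\beta'_j,\beta'_\ell)=0$ whenever $j$ precedes $\ell$.
\end{proof}

\subsection{Products of root subgroups}\label{sec:products}

We work inside $\prod_{\gamma\in\cQ}U(\fg)_\gamma$ and write $z_\gamma$ for the components of an element $z$.
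If $C$ is the monoid generated by a basis of $\cQ$, the elements supported on $C$ form an algebra, each component of a product being a finite sum.
The product of two elements does not depend on which such $C$ contains their supports.

Let $\fl\subset\fg$ be a graded subalgebra with degrees in $C\smallsetminus\{0\}$.
The exponentials of elements of $\prod_\gamma\fl_\gamma$ form a pro-unipotent group $\Exp(\fl)$.
Since $\fl$ is the direct sum of its subalgebras $\fl\cap\fn_+$ and $\fl\cap\fn_-$, induction on the height in $C$ shows that every $z\in\Exp(\fl)$ has a unique factorization
\[
  z=z^+z^-,\qquad z^\pm\in\Exp(\fl\cap\fn_\pm).
\]
We apply this to the subalgebra $\fn_t$ generated by the root spaces $\fg_{\beta_{j;t}}$, with $C=\cQ_t^+$.

We next choose root vectors.
For a real root $\beta$, call $e\in\fg_\beta$ \newword{normalized} if $[\sigma e,e]=\beta^\vee$.
Then $\bar e=\sigma e$ is also normalized, and $(e,\beta^\vee,-\bar e)$ is an $\mathfrak{sl}_2$-triple.
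The automorphism
\[
  \psi_e=\exp(-\ad\bar e)\exp(-\ad e)\exp(-\ad\bar e)=\exp(-\ad e)\exp(-\ad\bar e)\exp(-\ad e)
\]
of $\fg$ lifts $s_\beta$ and commutes with $\sigma$, so it preserves normalized vectors.
Define normalized vectors $e_{j;t}\in\fg_{\beta_{j;t}}$ by $e_{j;t_0}=e_j$ and by the following rule on a green edge $t\to t'$ with label $k$, where $e=e_{k;t}$:
\[
  e_{j;t'}=\begin{cases}\bar e&\text{if $j=k$,}\\ \psi_e(e_{j;t})&\text{if $b^t_{kj}>0$,}\\ e_{j;t}&\text{otherwise.}\end{cases}
\]
The rule is invertible and $\TT$ is a tree, so this defines $e_{j;t}$ at every vertex.

Given an admissible order $j_1\prec\dots\prec j_n$ for $t$, set
\[
  u_t=\exp(e_{j_n;t})\cdots\exp(e_{j_1;t})\in\Exp(\fn_t).
\]
Two admissible orders can disagree only on pairs of orthogonal roots, whose root vectors commute by Lemma~\ref{lem:roots}(3).
So $u_t$ is independent of the order.
Note that $u_{t_0}=\sum_aE_a$.

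\begin{proposition}\label{prop:factorization}
For every $t$ we have
\begin{equation}\label{eq:factorization}
  \sum_aE_a=\sigma(u_t^-)\,u_t^+.
\end{equation}
On a green edge $t\to t'$ with label $k$ we have $\sigma(u_{t'}^-)=\sigma(u_t^-)\exp(e_{k;t})$.
\end{proposition}
\begin{proof}
Fix a green edge, put $e=e_{k;t}$, and take $I,J,K$ as in Lemma~\ref{lem:order}.
By Lemma~\ref{lem:roots}(3), the vector $e_{j;t}$ commutes with $\bar e$ for $j\in I\cup J$ and with $e$ for $j\in K$.
If $(\beta_{k;t},\beta_{j;t})=0$ it commutes with both and is fixed by $\psi_e$.
Hence $e_{j;t'}=\psi_e(e_{j;t})$ for all $j\in J$, which we rewrite as
\[
  \xi_j:=\exp(-\ad e)(e_{j;t})=\exp(\ad\bar e)(e_{j;t'}).
\]
The first expression lies in $\fn_t$ and the second in $\fn_{t'}$.

Let $\Pi_I,\Pi_J,\Pi_K$ be the products of the $\exp(e_{j;t})$ over $I,J,K$ in decreasing order.
Let $\Pi'_J$ and $\Xi$ be the corresponding products of the $\exp(e_{j;t'})$ and the $\exp(\xi_j)$ over $J$.
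Computing in $\Exp(\fn_t)$ and in $\Exp(\fn_{t'})$ respectively, we get
\begin{align*}
  u_t&=\Pi_K\,\Pi_J\exp(e)\,\Pi_I=\exp(e)\,\Pi_K\,\Xi\,\Pi_I,\\
  u_{t'}&=\Pi_K\exp(\bar e)\,\Pi'_J\,\Pi_I=\Pi_K\,\Xi\,\Pi_I\exp(\bar e).
\end{align*}
The element $w=\Pi_K\,\Xi\,\Pi_I$ lies in $\Exp(\fn_t\cap\fn_{t'})$, and we factor it there as $w^+w^-$.
Since $e\in\fn_t\cap\fn_+$ and $\bar e\in\fn_{t'}\cap\fn_-$, uniqueness of factorization gives
\[
  u_t^+=\exp(e)w^+,\qquad u_t^-=w^-,\qquad u_{t'}^+=w^+,\qquad u_{t'}^-=w^-\exp(\bar e).
\]
This proves the second claim.
It also shows that $\sigma(u_t^-)u_t^+$, a product of elements supported on $\cQ^+$, takes the same value $\sigma(w^-)\exp(e)w^+$ at both ends of the edge.
It is therefore constant on $\TT$, and at $t_0$ it equals $u_{t_0}$.
\end{proof}

Call a vector in a $\fg$-module \newword{$t$-singular} if it is killed by $\fn_t$.
By \eqref{eq:extremal} and \eqref{eq:duality}, an extremal vector with weight in $P_t^+$ is $t$-singular.

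\begin{theorem}\label{thm:support}
Let $v$ be a $t$-singular vector in any $\fg$-module.
Then $E_av=\sigma(u_t^-)_a\,v$.
Moreover, $E_av=0$ unless $a\in-\cQ_t^+$, and $F_av=0$ unless $a\in\cQ_t^+$.
\end{theorem}
\begin{proof}
The components of nonzero degree of any element of $\Exp(\fn_t)$ kill $v$.
Thus \eqref{eq:factorization} gives $E_av=\sigma(u_t^-)_av$, and $\sigma(u_t^-)$ is supported on $-\cQ_t^+$.
Applying $\sigma$ to \eqref{eq:factorization} and inverting, we obtain
\[
  \sum_aF_a=\exp(f_1)\cdots\exp(f_n)=\sigma(u_t^+)^{-1}(u_t^-)^{-1}.
\]
So $F_av=(\sigma(u_t^+)^{-1})_{-a}v$, which vanishes unless $-a\in-\cQ_t^+$.
\end{proof}

\section{Cluster monomials as minors}

We now prove Theorem~\ref{thm:main}.
We first show that Theorem~\ref{thm:support} determines the vectors $F_aE_av$ completely.
We then check that their generating series obey the exchange relations, and finally we examine the weights of regular cluster variables.

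\subsection{Series with opposite supports}

Let $R=\kk[x_1^{\pm1},\dots,x_n^{\pm1}][[y_1,\dots,y_n]]$.
For $\varphi\in R$, let $\supp\varphi\subset\cQ^+$ be the set of $a$ for which the coefficient of $y^a$ is nonzero.
Let $\Theta_k$ be the continuous automorphism of $R$ which fixes each $y_i$ and sends $x^\mu$ to $x^\mu(1+\hat y_k)^{\mu_k}$.
Put $\Theta=\Theta_1\cdots\Theta_n$.
This map changes a monomial only by terms of higher degree in $y$, so a minimal element of $\supp\varphi$ also belongs to $\supp\Theta\varphi$.
Therefore
\begin{equation}\label{eq:unique}
  \supp\varphi\cap\supp\Theta\varphi=\varnothing\quad\Longrightarrow\quad\varphi=0.
\end{equation}

\begin{lemma}\label{lem:theta}
Let $v$ be a vector of weight $\mu\in P$ in any $\fg$-module, and let $\pi$ be any linear functional.
Then
\[
  \Theta\Big(\sum_a\pi(F_aE_av)\,x^\mu\hat y^a\Big)=\sum_a\pi(E_aF_av)\,x^\mu\hat y^a.
\]
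\end{lemma}
\begin{proof}
For $0\le k\le n$ put
\[
  v_a^k=\big(e_n^{(a_n)}\cdots e_{k+1}^{(a_{k+1})}\big)\big(f_1^{(a_1)}\cdots f_k^{(a_k)}\big)\big(e_k^{(a_k)}\cdots e_1^{(a_1)}\big)\big(f_{k+1}^{(a_{k+1})}\cdots f_n^{(a_n)}\big)v,
\]
so that $v_a^n=F_aE_av$ and $v_a^0=E_aF_av$.
As $e_i$ and $f_j$ commute for $i\ne j$, we get $v_a^{k-1}$ from $v_a^k$ by interchanging the adjacent factors $f_k^{(a_k)}$ and $e_k^{(a_k)}$.
On the vector to their right, $\alpha_k^\vee$ acts by
\[
  m=\mu_k+\sum_{j<k}a_{kj}a_j-\sum_{j>k}a_{kj}a_j=(\mu+Ba)_k,
\]
which does not depend on $a_k$.
On such a vector we have the $\mathfrak{sl}_2$ identity
\begin{equation}\label{eq:sl2}
  e_k^{(p)}f_k^{(p)}=\sum_{s=0}^p\binom ms f_k^{(p-s)}e_k^{(p-s)}.
\end{equation}
Hence $v_a^{k-1}=\sum_s\binom ms v^k_{a-s\alpha_k}$.
Since $\Theta_k(x^\mu\hat y^a)=x^\mu\hat y^a(1+\hat y_k)^m$, the map $\Theta_k$ carries $\sum\pi(v_a^k)x^\mu\hat y^a$ to $\sum\pi(v_a^{k-1})x^\mu\hat y^a$.
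\end{proof}

We need $t$-singular vectors of all weights, and they need not be integrable.
Choose $\theta\in P\otimes\RR$ which is positive on each $\beta_{j;t}$ and vanishes on no nonzero element of $\cQ$.
The sign of $\theta$ gives a decomposition $\fg=\fg_<\oplus\fh\oplus\fg_>$ with $\fn_t\subset\fg_>$.
For $\mu\in P$, the generator of the induced module
\begin{equation}\label{eq:verma}
  U(\fg)\otimes_{U(\fh\oplus\fg_>)}\kk_\mu
\end{equation}
is a nonzero $t$-singular vector of weight $\mu$.

\begin{proposition}\label{prop:series}
For each $t\in\TT$ and $\mu\in P$ there is a unique $\vartheta_{t,\mu}\in R$ with
\[
  \supp(\vartheta_{t,\mu}-x^\mu)\subset-\cQ_t^+\smallsetminus\{0\},\qquad \supp(\Theta\vartheta_{t,\mu}-x^\mu)\subset\cQ_t^+\smallsetminus\{0\}.
\]
We have $\vartheta_{t,\mu}\vartheta_{t,\nu}=\vartheta_{t,\mu+\nu}$.
Moreover, $\vartheta_{t,\mu}=\sum_a\kappa_ax^\mu\hat y^a$ for scalars $\kappa_a$ such that $F_aE_av=\kappa_av$ for every $t$-singular vector $v$ of weight $\mu$.
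\end{proposition}
\begin{proof}
Uniqueness follows by applying \eqref{eq:unique} to the difference of two solutions.
Let $v$ be a nonzero $t$-singular vector of weight $\mu$, and let $\pi$ be any functional with $\pi(v)=1$.
By Theorem~\ref{thm:support} and Lemma~\ref{lem:theta}, the series $\sum\pi(F_aE_av)x^\mu\hat y^a$ is a solution.
Hence $\kappa_a=\pi(F_aE_av)$ depends on neither $v$ nor $\pi$.
As $\pi$ is arbitrary subject to $\pi(v)=1$, this forces $F_aE_av=\kappa_av$.
Finally, $\Theta$ is multiplicative and $\cQ_t^+\smallsetminus\{0\}$ is closed under addition, so $\vartheta_{t,\mu}\vartheta_{t,\nu}$ satisfies the conditions which define $\vartheta_{t,\mu+\nu}$.
\end{proof}

\subsection{The exchange relations}\label{sec:exchange}

Fix a green edge $t\to t'$ with label $k$, and put
\[
  \beta=\beta_{k;t},\qquad e=e_{k;t},\qquad \rho=\sum_{j\ne k}\omega_{j;t}=\sum_{j\ne k}\omega_{j;t'}.
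\]
By \eqref{eq:duality}, $\rho$ is nonnegative on $\cQ_t^+$ and on $\cQ_{t'}^+$, and vanishes there exactly on $\NN\beta$ and $-\NN\beta$ respectively.
In particular $\rho$ is negative on every nonzero element of $\cQ^+\cap-\cQ_t^+$, hence on every nonzero degree of $\sigma(u_t^-)$.
Proposition~\ref{prop:factorization} and Theorem~\ref{thm:support} now give
\begin{equation}\label{eq:wall}
  E_{s\beta}v=\big(\sigma(u_t^-)\exp(e)\big)_{s\beta}\,v=e^{(s)}v\qquad\text{for every $t'$-singular $v$ and $s\ge0$.}
\end{equation}

\begin{lemma}\label{lem:crossing}
If $m=-\pair{\mu}{\beta^\vee}\ge0$, then
\[
  \vartheta_{t',\mu}=\sum_{s=0}^m\binom ms y^{s\beta}\,\vartheta_{t,\mu+sB\beta}.
\]
\end{lemma}
\begin{proof}
We first compute the coefficients $\kappa_{s\beta}$ of $\vartheta_{t',\mu}$.
Let $v$ be the generator of the module \eqref{eq:verma} built from $t'$ and $\mu$.
Let $\eta$ be the functional on
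\[
  U(\fg)=U(\fh)\oplus\big(\fg_<U(\fg)+U(\fg)\fg_>\big)
\]
which is evaluation at $\mu$ on the first summand and zero on the second.
Then $\eta\circ\tau=\eta$, and $\eta(z)$ depends only on $zv$.
Put $f=\tau e=-e_{k;t'}$, so that $fv=0$ and $[e,f]v=-mv$.
Using \eqref{eq:wall} twice, we find
\[
  \kappa_{s\beta}=\eta(F_{s\beta}E_{s\beta})=\eta(F_{s\beta}e^{(s)})=\eta(f^{(s)}E_{s\beta})=\eta(f^{(s)}e^{(s)})=\binom ms.
\]

Write $\varphi\equiv\varphi'$ if $\rho$ is negative on $\supp(\varphi-\varphi')$.
The first support condition of Proposition~\ref{prop:series} gives $\vartheta_{t,\nu}\equiv x^\nu$ for all $\nu$, and $\vartheta_{t',\mu}\equiv\sum_s\binom msx^\mu\hat y^{s\beta}$.
So the difference $D$ of the two sides of the lemma satisfies $D\equiv0$.
By the second support condition, $\rho$ is nonnegative on $\supp\Theta D$.
Thus $D=0$ by \eqref{eq:unique}.
\end{proof}

\begin{theorem}\label{thm:singular}
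Let $\lambda\in P_t^+$.
Then $x_\lambda=\vartheta_{t,\lambda}$.
Consequently, if $x_\lambda=\sum_a\kappa_ax^\lambda\hat y^a$, then $F_aE_av=\kappa_av$ for every $t$-singular vector $v$ of weight $\lambda$ in any $\fg$-module.
\end{theorem}
\begin{proof}
By multiplicativity it suffices to show that $x_{j;t}=\vartheta_{t,\omega_{j;t}}$ for all $j$ and $t$.
This holds at $t_0$, where $\cQ^+\cap-\cQ_{t_0}^+=\{0\}$ gives $\vartheta_{t_0,\mu}=x^\mu$.

Consider a green edge as above.
For $j\ne k$ we have $\pair{\omega_{j;t}}{\beta^\vee}=0$, so $\vartheta_{t',\omega_{j;t'}}=\vartheta_{t,\omega_{j;t}}$ by Lemma~\ref{lem:crossing}.
Next, $\pair{\omega_{k;t'}}{\beta^\vee}=-1$ by \eqref{eq:duality} and Lemma~\ref{lem:roots}(2).
With $\nu=\omega_{k;t}+\omega_{k;t'}$, Lemma~\ref{lem:crossing} and multiplicativity give
\[
  \vartheta_{t,\omega_{k;t}}\,\vartheta_{t',\omega_{k;t'}}=\vartheta_{t,\nu}+y^\beta\,\vartheta_{t,\nu+B\beta}.
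\]
By \eqref{eq:gmut} and \eqref{eq:duality} we have $\nu=\sum_i[-b^t_{ik}]_+\omega_{i;t}$ and $\nu+B\beta=\sum_i[b^t_{ik}]_+\omega_{i;t}$.
So our series satisfy the exchange relation \eqref{eq:exchange}.
As $R$ is a domain, the claim holds at one end of the edge if and only if it holds at the other.
\end{proof}

Together with \eqref{eq:expansion}, this proves Theorem~\ref{thm:main}(1).

\begin{remark}
In \cite{RSW19} weight spaces may be taken with respect to $H$ only, and every vector of $V_\lambda$ is assumed extremal.
The resulting minors also restrict to $x_\lambda$ for $\lambda\in P_t^+$.
To see this we must show that $\pi(F_bE_av)=0$ for $a\ne b$.
For a $\bfc$-vector $\beta$ at $t$, a root vector of $\beta$ maps $V_\lambda$ onto $V_{\lambda+\beta}$, so $V_{\lambda+\beta}=0$ by \eqref{eq:extremal}.
Hence $\pi$ is $t$-singular for the action on $V^*$ defined by $\tau$.
Take a counterexample with $a$ minimal.
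Commuting factors as in Lemma~\ref{lem:theta} only adds multiples of $F_{b-a'}E_{a-a'}v$ with $a'>0$, so $\pi(E_aF_bv)=\pi(F_bE_av)\ne0$.
Theorem~\ref{thm:support}, applied to $v$ and to $\pi$, now puts both $a$ and $b$ in $\cQ_t^+\cap-\cQ_t^+=\{0\}$, a contradiction.
\end{remark}

\subsection{Regular cluster variables}\label{sec:regular}

Regular cluster variables occur only outside finite type.
There the initial, preprojective and postinjective cluster variables have the $\bfg$-vectors
\begin{equation}\label{eq:belt}
  c^k\omega_i\quad\text{and}\quad-c^{-k}\omega_i\qquad(k\ge0,\ 1\le i\le n)
\end{equation}
by \cite[Lemma 3.2]{RSW16}.
A cluster variable is determined by its $\bfg$-vector, so the $\bfg$-vector of a regular one is not in this list.
The weights of an integrable module are stable under the Weyl group.
Theorem~\ref{thm:main}(2) therefore follows from the next statement.

\begin{proposition}
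If $\lambda=\omega_{j;t}$ is not of the form \eqref{eq:belt}, then the heights of the elements $c^k\hat\lambda-\hat\lambda\in\cQ$, for $k\in\ZZ$, are unbounded above and below.
\end{proposition}
\begin{proof}
List the $\bfc$-vectors at $t$ as $\gamma_1,\dots,\gamma_n$ in the order of Theorem~\ref{thm:ST}, with $\gamma_r=\beta_{j;t}$.
Since $\pair{\lambda}{\gamma_i^\vee}=\delta_{ir}$, the vector $\gamma=\partial\lambda$ is a real root, and
\[
  \gamma=s_{\gamma_1}\cdots s_{\gamma_{r-1}}\gamma_r,\qquad c^{-1}\gamma=s_{\gamma_n}\cdots s_{\gamma_{r+1}}(-\gamma_r).
\]
If $\gamma_r>0$, then $\gamma_1,\dots,\gamma_r$ are positive with pairwise nonpositive inner products, so $\gamma>0$.
If $\gamma_r<0$, the same reasoning gives $c^{-1}\gamma>0$.

Suppose that some root in the $c$-orbit of $\gamma$ is negative.
Then for some $k\ge0$ we have either $c^{-k}\gamma>0>c^{-k-1}\gamma$ or $c^{k-1}\gamma>0>c^k\gamma$.
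The positive roots made negative by $c^{-1}$ are the roots $s_1\cdots s_{i-1}\alpha_i=\partial\omega_i$.
Since $\partial$ is injective and commutes with $c$, we get $\lambda=c^k\omega_i$ or $\lambda=-c^{-k}\omega_i$, contrary to assumption.
Hence $c^k\hat\lambda-c^{k+1}\hat\lambda=c^k\gamma$ is a positive root for every $k\in\ZZ$.
\end{proof}

\begin{example}\label{ex:wild}
Let $n=3$ and $a_{ij}=-2$ for all $i\ne j$.
Mutating in directions $2$, $1$, $3$ produces in turn the $\bfg$-vectors
\[
  -\omega_2+2\omega_3,\qquad-\omega_1+6\omega_3,\qquad\lambda=-6\omega_1+35\omega_3.
\]
An extremal vector $v$ of weight $\lambda$ has $e_2e_1v\ne0$ and $f_2f_3v\ne0$.
If $\lambda\in P_t^+$, Theorem~\ref{thm:support} then shows that $\alpha_1+\alpha_2$ is negative and $\alpha_2+\alpha_3$ is positive on the interior of the cone spanned by $P_t^+$.
Both are positive imaginary roots, so both are nonnegative on the Tits cone.
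Thus no cluster cone containing $\lambda$ contains a chamber of the Tits cone or of its negative.
The cluster variable $x_\lambda$ therefore lies outside the doubled Cambrian fan, and is not covered by \cite{RSW19}.
\end{example}

\section{Bases and quantum cluster monomials}

In this last section we prove the two parts of Theorem~\ref{thm:extensions}.

\subsection{Bases of minors}\label{sec:bases}

We compare minors with standard monomials by controlling both their lowest and their highest terms.
This way of obtaining finite triangular expansions is due to Qin \cite{Qin24}; see also \cite{BZ14}.
For any $\lambda\in P$, define $m(\lambda)=\sum m_j\alpha_j\in\cQ^+$ recursively by
\[
  m_j=\Big[-\lambda_j-\sum_{i<j}a_{ji}m_i\Big]_+.
\]

\begin{lemma}\label{lem:top}
If $v$ is extremal of weight $\lambda$, then $E_av=0$ unless $a\le m(\lambda)$.
\end{lemma}
\begin{proof}
Put $v_0=v$ and $v_j=e_j^{(m_j)}v_{j-1}$, and suppose inductively that $v_{j-1}$ is extremal.
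If $m_j=0$, then $e_jv_{j-1}=0$ and $\exp(e_j)v_{j-1}=v_j$.
Otherwise $v_{j-1}$ is a lowest-weight vector of weight $-m_j$ for the $j$-th $\mathfrak{sl}_2$.
Then $v_j=\pm\ol{s_j}v_{j-1}$ is extremal, and $\exp(e_j)v_{j-1}=\exp(f_j)v_j$.
Since $f_j$ commutes with $e_i$ for $i>j$, the vector $\sum_aE_av$ is obtained from $v_n$ by applying some of the $\exp(f_j)$.
Its $\widehat H$-weights are therefore at most that of $v_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extensions}(1)]
By \eqref{eq:expansion}, the chosen minor of weight $\lambda$ restricts to $\Delta_\lambda=\sum_a\pi(F_aE_av)x^\lambda\hat y^a$.
It suffices to show that these form a basis of $\cA$ over $\kk[y_i^{\pm1}]$.

We first check that $\Delta_\lambda\in\cA$.
By integrability and Lemma~\ref{lem:theta}, both $\Delta_\lambda$ and $\Theta\Delta_\lambda$ are finite sums.
Mutating from $t_0$ in directions $n,\dots,1$ leads to a vertex $t$ with $\beta_{i;t}=-\alpha_i$ and $\omega_{i;t}=-\omega_i$.
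Here $\cQ^+\cap\cQ_t^+=\{0\}$, so $\Theta x_{i;t}=x_i^{-1}$ by Theorem~\ref{thm:singular}.
Hence $\Delta_\lambda$ is a Laurent polynomial in each of the disjoint clusters at $t_0$ and $t$.
Acyclic cluster algebras with principal coefficients are factorial \cite[Corollary 5.3]{GELS19}.
A factorial cluster algebra is the intersection of the Laurent rings of any two disjoint clusters \cite[Corollary 1.5]{GLS13}.
So $\Delta_\lambda\in\cA$.

The variable obtained by mutating $x_i$ once is $x_i'=x_i^{-1}(1+\hat y_i)\prod_{j>i}x_j^{-a_{ji}}$.
The standard monomials $\prod_ix_i^{[-\ell_i]_+}(x_i')^{[\ell_i]_+}$, for $\ell\in\ZZ^n$, form a basis of $\cA$ over $\kk[y_i^{\pm1}]$ \cite[Corollary 1.21]{BFZ05}.
The formula $\mu_j=-\ell_j-\sum_{i<j}a_{ji}[\ell_i]_+$ defines a bijection $\ell\mapsto\mu$ from $\ZZ^n$ to $P$, under which $m(\mu)_j=[\ell_j]_+$.
The standard monomials can thus be written as
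\[
  M_\mu=x^\mu\prod_j(1+\hat y_j)^{m(\mu)_j},\qquad\mu\in P.
\]
The $j$-th coordinate of $\mu+Bm(\mu)$ is $-\ell_j-\sum_{i>j}a_{ji}[\ell_i]_+$, so the map $\mu\mapsto\mu+Bm(\mu)$ is injective.

Since $\Delta_\lambda$ is homogeneous of degree $\lambda$, it has a finite expansion
\[
  \Delta_\lambda=\sum_{a\in\cQ}k_a\,y^aM_{\lambda+Ba},\qquad k_a\in\kk.
\]
The element $y^aM_{\lambda+Ba}$ has lowest term $x^\lambda\hat y^a$ and highest term $x^\lambda\hat y^{a+m(\lambda+Ba)}$.
Distinct $a$ give distinct lowest terms and, by the injectivity just noted, distinct highest terms.
So among the summands with $k_a\ne0$, neither a minimal lowest term nor a maximal highest term can cancel.
By Lemma~\ref{lem:top}, every such $a$ satisfies $a\ge0$ and $a+m(\lambda+Ba)\le m(\lambda)$, and $k_0=\pi(v)=1$.
Thus $\Delta_\lambda-M_\lambda$ is a combination of the $M_\mu$ with $m(\mu)<m(\lambda)$.
Induction on the height of $m(\lambda)$ shows that the $\Delta_\lambda$ form a basis.
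It contains the cluster monomials by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Quantum cluster monomials}\label{sec:quantum}

Let $L=P\oplus\cQ$, and write $\hat a=(Ba,a)\in L$ for $a\in\cQ$.
Fix an integral skew-symmetric form $\Lambda$ on $L$ with $\Lambda(\hat a,(\mu,b))=\pair{\mu}{a}$.
Let $\cT$ be the quantum torus over $\QQ(q)$ with basis $X^p$, for $p\in L$, and product $X^pX^{p'}=q^{\Lambda(p,p')}X^{p+p'}$.
These data define a quantum cluster algebra with principal coefficients inside $\cT$ \cite{BZ05}, our $q$ being the $q^{1/2}$ of that paper.

For $p\in P_t^+\oplus\cQ$, let $X_{t,p}$ be the normalized monomial in the quantum seed at $t$ whose exponents are the coordinates of $p$ in the basis formed by the $\omega_{i;t}\in P$ and the $\alpha_i\in\cQ$.
In this notation, quantum mutation says that $X_{t_0,p}=X^p$, that
\begin{equation}\label{eq:qproduct}
  X_{t,p}X_{t,p'}=q^{\Lambda(p,p')}X_{t,p+p'},
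\end{equation}
and that the following holds on a green edge $t\to t'$ with label $k$ and $\beta=\beta_{k;t}$.
We have $X_{t,p}=X_{t',p}$ whenever both are defined, and for $p=\omega_{k;t}$ and $p'=\omega_{k;t'}$,
\begin{equation}\label{eq:qexchange}
  X_{t,p}X_{t',p'}=q^{\Lambda(p,p')}X_{t,p+p'}+q^{\Lambda(p,p'+\hat\beta)}X_{t,p+p'+\hat\beta}.
\end{equation}
As $\cT$ is a domain, these relations determine all the $X_{t,p}$.

Let $U_q$ be the quantized enveloping algebra, with $q_i=q^{d_i}$.
Define $E_a$ and $F_a$ using quantum divided powers.
Let $\tau$ be the anti-involution of the modified algebra $\dot U_q$ which exchanges $e_i$ with $f_i$ and fixes the idempotents $1_\lambda$; we suppress the choice of a lift of $\lambda$.
Let $V_q(\lambda)$ be Kashiwara's universal integrable module generated by an extremal vector $v_\lambda$ of weight $\lambda$.
It contains extremal vectors $S_wv_\lambda$, where $S_{s_i}$ acts on an extremal vector by the highest divided power of $e_i$ or $f_i$ which does not kill it.
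We use two known facts.
\begin{enumerate}
\item[(a)] The canonical basis of $\dot U_q$ contains all $E_a1_\lambda$ and $F_a1_\lambda$, and $\tau$ permutes it up to signs \cite[14.3.2, 25.2.6, 26.3.2]{Lus93}.
\item[(b)] The canonical basis elements which do not kill $v_\lambda$ map bijectively onto a basis of $V_q(\lambda)$, the global basis, which contains each $S_wv_\lambda$.
Its $\QQ[q^{\pm1}]$-span is stable under divided powers \cite[Section 8.2]{Kas94}; see also \cite[Section 3.1]{Kas02}.
\end{enumerate}
Setting $q=1$ in this span and extending scalars to $\kk$ gives a weight representation in which $v_\lambda$ is extremal.

\begin{theorem}
Let $\lambda\in P_t^+$, and let $v$ be an extremal vector of weight $\lambda$ in an integrable $U_q$-module.
Then $F_aE_av=\kappa_a(\lambda)v$ for scalars $\kappa_a(\lambda)\in\QQ(q)$, and
\[
  X_{t,\lambda}=\sum_a\kappa_a(\lambda)X^{\lambda+\hat a}.
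\]
\end{theorem}
\begin{proof}
By universality we may take $v=v_\lambda$.
By (a) and (b), each of $E_av$ and $F_av$ is either zero or a global basis element.
It therefore vanishes if and only if its specialization at $q=1$ does.
So the vanishing statements of Theorem~\ref{thm:support} hold for $v$.

Complete $\cT$ by allowing series whose $\cQ$-degrees lie in a translate of $\cQ^+$, with finitely many terms in each degree.
For $p=(\mu,b)$ define
\[
  \Theta_k(X^p)=\sum_{s\ge0}\begin{bmatrix}\mu_k\\ s\end{bmatrix}_{q_k}X^{p+s\hat\alpha_k}.
\]
If $p'=(\mu',b')$, then $\Lambda(p+s\hat\alpha_k,p'+s'\hat\alpha_k)=\Lambda(p,p')+d_k(s\mu'_k-s'\mu_k)$.
Hence $\Theta_k$ is multiplicative, by the $q$-Vandermonde identity \cite[1.3.1]{Lus93}.
The implication \eqref{eq:unique} holds for $\Theta=\Theta_1\cdots\Theta_n$ as before.
Identity \eqref{eq:sl2} holds with quantum binomial coefficients \cite[23.1.3]{Lus93}, so Lemma~\ref{lem:theta} holds with $X^{\mu+\hat a}$ in place of $x^\mu\hat y^a$.

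The proof of Proposition~\ref{prop:series} now shows that $F_aE_av=\kappa_a(\lambda)v$ for scalars $\kappa_a(\lambda)$.
It also shows that the elements
\[
  Y_p=\sum_a\kappa_a(\lambda)X^{p+\hat a}\in\cT,\qquad p=(\lambda,b)\in P_t^+\oplus\cQ,
\]
satisfy \eqref{eq:qproduct}, and that $Y_p=X^p$ when $t=t_0$.
Their definition does not involve $t$.
It remains to verify \eqref{eq:qexchange} for them.

Fix a green edge, with $\beta$, $e$ and $\rho$ as in Section~\ref{sec:exchange}, and now take $\lambda=\omega_{k;t'}$.
At $q=1$ we have $E_{s\beta}v_\lambda=e^{(s)}v_\lambda$ by \eqref{eq:wall}.
Since $\pair{\lambda}{\beta^\vee}=-1$, this vector is zero for $s\ge2$ and is a nonzero multiple of $S_{s_\beta}v_\lambda$ for $s=1$.
Returning to $V_q(\lambda)$, we conclude that $\kappa_{s\beta}(\lambda)=0$ for $s\ge2$.
We also conclude that $E_\beta v_\lambda=S_{s_\beta}v_\lambda$, since these are global basis elements with proportional specializations.

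Write $S_{s_\beta}v_\lambda=Zv_\lambda$, where $Z$ is the defining product of divided powers.
Each of its steps is undone by $\tau(Z)$, so $\tau(Z)Zv_\lambda=v_\lambda$.
Let $\eta(z)$ be the coefficient of $1_\lambda$ in the canonical basis expansion of $z\in\dot U_q$.
By (a) and (b), we have $\eta\circ\tau=\eta$, and $\eta(z)$ depends only on $zv_\lambda$.
Hence
\[
  \kappa_\beta(\lambda)=\eta(F_\beta Z1_\lambda)=\eta(\tau(Z)E_\beta1_\lambda)=\eta(\tau(Z)Z1_\lambda)=1.
\]

Take $p,p'$ as in \eqref{eq:qexchange}, and work modulo terms on whose $\cQ$-degree $\rho$ is negative.
We have just shown that $Y_{p'}\equiv X^{p'}+X^{p'+\hat\beta}$.
The vanishing statement at $t$ gives $Y_r\equiv X^r$ for $r=p$, $p+p'$, and $p+p'+\hat\beta$.
So the element
\[
  D=Y_pY_{p'}-q^{\Lambda(p,p')}Y_{p+p'}-q^{\Lambda(p,p'+\hat\beta)}Y_{p+p'+\hat\beta}
\]
is supported where $\rho<0$.
As in Lemma~\ref{lem:crossing}, $\Theta D$ is supported where $\rho\ge0$.
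Thus $D=0$, and $Y_p=X_{t,p}$ for all $t$ and all $p\in P_t^+\oplus\cQ$.
\end{proof}

\end{document}
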